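# A short proof of the many-server heavy-traffic limit for queues with time-varying parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the functional central limit theorem of Liu and Whitt for the $G_t/M/s_t+GI$ queue. The queue is compared with a reference queue in which every customer is offered exactly the fluid waiting time. Under first-come first-served service, one of the two queues always contains the other. This yields an exact one-dimensional integral equation, valid in overloaded and underloaded intervals alike, from which the limit follows by Gronwall's inequality. No two-parameter limit theorem and no recursion over intervals is needed. The argument also corrects the published statement at the right endpoint of an overloaded interval and in the two-time covariance of the limit.

*MSC:* 60K25, 60F17, 90B22. *Key words:* many-server queues, time-varying arrivals, customer abandonment, functional central limit theorem, coupling.

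## 1. Introduction

This paper revisits [11], where Liu and Whitt established a functional central limit theorem (FCLT) for the $G_t/M/s_t+GI$ queue. The model has a general nonstationary arrival process, exponential service times, time-varying staffing and generally distributed patience times. Their theorem justifies approximating the number in system by

$$X_n(t)\approx nX(t)+\sqrt n\,\hat X(t),\tag{1.1}$$

where $X$ comes from the fluid model of [9] and $\hat X$ is Gaussian. The fluid model is assumed to pass back and forth between underloaded (UL) and overloaded (OL) intervals. The central result is the FCLT for an OL interval, [11, Theorem 4.2].

The proof in [11] starts from the two-parameter FCLT for infinite-server queues [14]; see also [7]. It treats the head-of-line waiting time by tightness and identification of subsequential limits, first on the fluid scale and then on the diffusion scale. Further arguments handle initial conditions and join the intervals. Later work on overloaded queues also takes a waiting time as the basic unknown. See [3, 4] for continuous-mapping proofs in stationary models, [1] for nonexponential service, and [8] for a multiclass model.

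Our basic unknown is a difference of two customer counts. Beside the real queue we run a *reference queue*, with the same arrivals and patience times, in which each customer is offered the fluid waiting time. Its customers do not interact, so its FCLT is a statement about sums of independent indicators.

At any time, each queue is a final segment of the same list: the customers whose patience has not yet expired, in order of arrival. The queues are therefore nested, and *their abandonment rates differ by the difference of their lengths times an average hazard rate*. This identity closes the flow-conservation equation. Gronwall's inequality then gives the $\sqrt n$ bound directly, over the whole time horizon, and the waiting times are read off afterwards.

Several ingredients are borrowed.

- A queue with a deterministic offered wait is the first stage of the delayed-infinite-server approximation in [10].
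- The idea of placing excess customers at the old end of the queue is used for the initial condition in [11, Section 6.8]. Here it is made exact and applied to the entire fluctuation.
- Hazard-rate martingales for abandonment appear in [6].
- The use of an integral equation and Gronwall's inequality follows the Markovian theory [12, 13].
- The first-passage representation of the potential waiting time is from [16], where the idea is attributed to Mandelbaum and coauthors.

The proof itself uses only textbook probability. We recover Theorems 4.1–4.3 and 5.1 of [11], except that two assertions of Theorem 4.2 there are false as printed. We prove the correct versions and explain the differences in Remark 4.1. The rule for staffing reductions also needs care; see Remark 2.1.

Sections 2 and 3 describe the queueing and fluid models. Section 4 states the limits. Section 5 proves the theorems, and Section 6 derives the explicit formulas.

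## 2. The sequence of queueing models

Model $n$ has arrival process $N_n$, with $N_n(0)=0$ and

$$\hat N_n\equiv n^{-1/2}(N_n-n\Lambda)\Rightarrow \hat N\equiv c_\lambda\mathcal B_\lambda\circ\Lambda,\qquad \Lambda(t)\equiv\int_0^t\lambda(a)\,da.\tag{2.1}$$

Here $\mathcal B_\lambda$ is a standard Brownian motion (BM). Processes converge in the Skorohod space $\mathbb D$. All our limit processes are continuous, so the topology is in effect that of locally uniform convergence.

The number of servers is a right-continuous integer step function $s_n$ with $|s_n-ns|\le1$, such as $\lceil ns\rceil$ taken right-continuous. The functions $\lambda$ and $\dot s$ are piecewise continuous and right-continuous. Both $\lambda$ and $s$ are bounded away from zero on bounded intervals.

Service is first-come first-served (FCFS), nonidling and exponential with rate $\mu$. The patience c.d.f. $F$ has $F^c\equiv1-F>0$, a continuous density $f$, and hazard rate $h_F\equiv f/F^c$. (Without OL intervals, the proof needs only that $f$ be locally bounded.)

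A customer whose server is withdrawn is *displaced*. Displaced customers do not abandon, and they resume service before anyone starts a first service. Let $R_n(t)$ be their number, with $R_n(0)=0$. The customers awaiting their first service form the *line*.

**Remark 2.1 (Staffing reductions).** In [11] a customer whose server is withdrawn is expelled, and the analysis assumes that, with high probability, this never happens. On that event the two rules coincide. They also coincide whenever $s$ is nondecreasing. Expulsion cannot be retained where $\dot s<0$ inside an OL interval. There it would remove order $n$ customers, and the rate into service would be $\mu s$ instead of the fluid rate $\mu s+\dot s$. We therefore use the familiar push-back rule, as in [15].

Number the customers in order of arrival, with arrival times $a_i$. Those initially waiting have indices $i\le0$ and $a_i=0$. Every customer, even one who never waits, receives an independent patience time $\eta_i\sim F$ and a *deadline* $d_i\equiv a_i+\eta_i$. Customer $i$ is *live* at time $t$ if $a_i\le t<d_i$, whether or not its service has begun.

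Let $X_n$ be the number in system, $B_n\equiv X_n\wedge s_n$ the number in service, and $Q_n\equiv(X_n-s_n)^+$ the number waiting. The line thus has length $Q_n-R_n$. Let $A_n$ count abandonments. We generate service completions in the usual way,

$$D_n(t)=\Pi\Big(\mu\int_0^tB_n(u)\,du\Big),\tag{2.2}$$

where $\Pi$ is a unit-rate Poisson process. The primitives $X_n(0)$, $N_n$, $\{\eta_i\}$ and $\Pi$ are independent.

The head-of-line waiting time $W_n(t)$ is the age of the first customer in line, or $0$ if the line is empty. The potential waiting time $V_n(t)$ is the wait of an infinitely patient customer added at time $t$.

Using the fluid functions of Section 3, put $\hat X_n\equiv n^{-1/2}(X_n-nX)$, and define $\hat B_n,\hat Q_n,\hat D_n,\hat A_n$ likewise. Put $\hat W_n\equiv\sqrt n(W_n-w)$ and $\hat V_n\equiv\sqrt n(V_n-v)$. The initial condition is

$$\hat X_n(0)\Rightarrow\hat X(0),\qquad X(0)\le s(0).\tag{2.3}$$

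## 3. The limiting fluid model

We recall the fluid model of [9] under the assumptions of [11]. It consists of a continuous service content $B$ and a continuous head-of-line waiting time $w$, with $B(0)=X(0)$ and $w(0)=0$. Write

$$L(t)\equiv t-w(t),\qquad q(t)\equiv\lambda(L(t))F^c(w(t)),\qquad b(t)\equiv\mu s(t)+\dot s(t).$$

In [11], $q(t)$ and $b(t)$ are denoted by $\tilde q(t,w(t))$ and $b(t,0)$.

Switching points, finitely many in bounded time, divide $[0,\infty)$ into intervals of two kinds. The first interval may be of either kind.

- Inside a UL interval, $w=0$, $B<s$ and $\dot B=\lambda-\mu B$.
- Inside an OL interval, $w>0$, $B=s$ and $q\dot L=b$. On each such interval $b$ is assumed to be bounded below by a positive constant.

It follows that $L$ is an increasing, locally bi-Lipschitz bijection of $[0,\infty)$. Write its inverse as $\ell(a)\equiv a+v(a)$, so that $v$ is the fluid potential waiting time. The queue content and the cumulative flows into service, out by abandonment and out by service are

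$$Q(t)\equiv\int_{L(t)}^t\lambda(a)F^c(t-a)\,da,\qquad E(t)\equiv\int_0^{L(t)}\lambda(a)F^c(v(a))\,da,$$

$$A(t)\equiv\int_0^t\lambda(a)F\big(v(a)\wedge(t-a)\big)\,da,\qquad D(t)\equiv\mu\int_0^tB(u)\,du .$$

Let $X\equiv B+Q$. Since $\dot E=q\dot L$ equals $\lambda$ in UL intervals and $b$ in OL intervals,

$$\Lambda=E+A+Q,\qquad B=X(0)+E-D=X\wedge s,\qquad Q=(X-s)^+.\tag{3.1}$$

## 4. Heavy-traffic limits over overloaded and underloaded intervals

Let $\hat S\equiv\mathcal B_s\circ D$, where $\mathcal B_s$ is a standard BM. Let $\mathcal K$ be the centered Gaussian family, indexed by bounded functions $\varphi(a,y)$ that vanish for large $a$, with

$$\operatorname{Cov}\big(\mathcal K(\varphi),\mathcal K(\varphi')\big)=\int_0^\infty\lambda(a)\operatorname{Cov}\big(\varphi(a,\eta),\varphi'(a,\eta)\big)\,da,\qquad\eta\sim F.\tag{4.1}$$

This is the integral of $\varphi$ against a time-changed Kiefer process. Take $\hat X(0)$, $\hat N$, $\hat S$ and $\mathcal K$ independent, and set

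$$\Xi(\varphi)\equiv\int\mathbb E\varphi(a,\eta)\,d\hat N(a)+\mathcal K(\varphi),$$

$$\hat E^\circ(t)\equiv\Xi\big(1\{a\le L(t),\,y>v(a)\}\big),\qquad \hat Q^\circ(t)\equiv\Xi\big(1\{L(t)<a\le t,\,y>t-a\}\big).\tag{4.2}$$

Lemma 5.1 shows that these two processes have continuous versions.

Let $\kappa\equiv\mu$ in UL intervals and $\kappa\equiv h_F(w)$ in OL intervals. Let $Z$ be the unique solution of

$$Z(t)=\hat X(0)+\hat E^\circ(t)-\hat S(t)-\int_0^t\kappa(u)Z(u)\,du.\tag{4.3}$$

**Theorem 4.1 (Functional weak law).** *The processes $\hat X_n,\hat B_n,\hat Q_n,\hat D_n,\hat A_n,\hat W_n,\hat V_n$ are stochastically bounded in the uniform norm on every bounded interval. In particular,*

$$\big(n^{-1}(N_n,X_n,B_n,Q_n,D_n,A_n),W_n,V_n\big)\Rightarrow(\Lambda,X,B,Q,D,A,w,v).$$

**Theorem 4.2 (FCLT).** *We have $(\hat N_n,\hat X_n,\hat D_n,\hat A_n)\Rightarrow(\hat N,\hat X,\hat D,\hat A)$ in $\mathbb D^4([0,\infty))$, where*

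$$\hat X=Z+\hat Q^\circ,\qquad\hat D(t)=\hat S(t)+\mu\int_0^t\hat X(u)1\{X(u)<s(u)\}\,du,\qquad\hat A=\hat X(0)+\hat N-\hat D-\hat X.$$

*The limit has continuous paths. It is centered Gaussian if $\hat X(0)$ is.*

**Theorem 4.3 (Limits for the remaining processes).** *The following hold jointly with the convergence in Theorem 4.2.*

(a) *In the interior of a UL interval, $(\hat Q_n,\hat B_n,\hat W_n,\hat V_n)\Rightarrow(0,\hat X,0,0)$.*

(b) *In the interior of an OL interval on which $\lambda$ is continuous,*

$$(\hat Q_n,\hat B_n,\hat W_n,\hat V_n)\Rightarrow(\hat X,0,\hat W,\hat V),\qquad\hat W\equiv Z/q,\quad\hat V\equiv(Z/b)\circ\ell .$$

*For the last component we omit any times $t$ for which $\dot s$ jumps at $\ell(t)$.*

(c) *If the first interval is OL and $X_n(0)=s_n(0)$, then (b) extends to the left endpoint $0$.*

(d) *At every time $t$ with $X(t)=s(t)$,*

$$\big(\hat Q_n(t),\hat B_n(t),\hat V_n(t)\big)\Rightarrow\big(\hat X(t)^+,\ \hat X(t)\wedge0,\ \hat X(t)^+/b(t)\big).$$

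The omitted times in (b) are those at which $\hat V$ itself jumps. There are none when $\dot s$ is continuous, which the assertion of continuous paths in [11] presupposes.

We next put the limits in the form used in [11]. Let

$$\Phi(t,u)\equiv e^{-\int_u^t\kappa},\qquad g_t(a)\equiv\Phi\big(t,\ell(a)\wedge t\big),\qquad y_t(a)\equiv v(a)\wedge(t-a).$$

A star denotes the system with $X_n^*(0)=s_n(0)$, driven by the same arrivals, patience times and $\Pi$.

**Corollary 4.1 (OL intervals).** *Let $[0,\tau]$ be an OL interval on which $\lambda$ is continuous, and put $F_w^c(t)\equiv\Phi(t,0)$. The limits above hold jointly for the starred and unstarred systems. On this interval $\hat D=\hat D^*=\mathcal B_s\circ D$ and*

$$\hat X=\hat X^*+\hat X(0)F_w^c,\qquad\hat W=\hat W^*+\frac{\hat X(0)F^c_w}{q},\qquad\hat V(t)=\frac{\hat W(t+v(t))}{1-\dot w(t+v(t))}.\tag{4.4}$$

*The process $\hat X^*$ is the sum of three independent processes, due to arrivals, service and patience:*

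$$\hat X^*(t)=\int_0^tg_t(a)F^c(y_t(a))\,d\hat N(a)-\int_0^t\Phi(t,u)\,d\hat S(u)+\mathcal K\big(g_t(a)1\{a\le t,\,y>y_t(a)\}\big).\tag{4.5}$$

*There are independent standard BMs $\mathcal B_1,\mathcal B_2,\mathcal B_3$ such that*

$$\hat W^*(t)=\sum_{i=1}^3\int_0^tH(t,u)I_i(u)\,d\mathcal B_i(u),\qquad H(t,u)\equiv\frac{q(u)}{q(t)}\Phi(t,u),\tag{4.6}$$

$$I_1\equiv\frac{c_\lambda\sqrt{bF^c(w)}}q,\qquad I_2\equiv-\frac{\sqrt{\mu s}}q,\qquad I_3\equiv-\frac{\sqrt{bF(w)}}q .$$

*With $I^2\equiv I_1^2+I_2^2+I_3^2$, we have $\operatorname{Var}\hat W^*(t)=\int_0^tH(t,u)^2I(u)^2\,du$ and*

$$\operatorname{Var}\hat X^*(t)=\int_{L(t)}^t\lambda(a)F^c(t-a)\big[c_\lambda^2F^c(t-a)+F(t-a)\big]\,da+q(t)^2\operatorname{Var}\hat W^*(t).\tag{4.7}$$

*If $\lambda$ has an integrable derivative, then $H(t,u)=\exp\int_u^th$, and $\hat W^*$ is the unique solution, started at $0$, of*

$$d\hat W^*=h\,\hat W^*\,dt+I\,d\mathcal B,\qquad h\equiv-(1-\dot w)\Big(\frac{\dot\lambda(L)}{\lambda(L)}+h_F(w)\Big),\tag{4.8}$$

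*for a standard BM $\mathcal B$.*

**Corollary 4.2 (UL intervals).** *Let $[0,\tau]$ be a UL interval. Then $d\hat X=-\mu\hat X\,dt+d\hat N-d\hat S$ on $[0,\tau]$. As processes in law,*

$$\hat X(t)=\hat X_e(t)+\hat X(0)e^{-\mu t}+\sqrt{X(0)}\,\mathcal B^0(e^{-\mu t}).$$

*Here $\hat X_e$ is the limit for the system started empty, $\mathcal B^0$ is a Brownian bridge, and the three terms are independent.*

Both corollaries apply to later intervals after a shift of time. Indeed, at a switching point $\tau$ we have $L(\tau)=\tau$ and $\hat Q^\circ(\tau)=0$. So $\hat X(\tau)=Z(\tau)$ is independent of the noise that drives (4.2) and (4.3) after $\tau$.

**Remark 4.1 (Corrections to [11, Theorem 4.2]).**

(i) That theorem asserts convergence of all components on the closed interval $[0,\tau]$. If $\tau$ is a switching point, this fails for $\hat Q_n^*,\hat B_n^*,\hat W_n^*,\hat V_n^*$. Each has a fixed sign at $\tau$, up to $O(n^{-1/2})$, and $\hat B_n^*(\tau)\Rightarrow\hat X^*(\tau)\wedge0$ is nondegenerate, as [11, Theorem 4.3] itself states. For these four components the correct interval is $[0,\tau)$.

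(ii) In our notation, [11] writes the last term of (4.5) as a single Brownian integral with kernel $-g_t\sqrt{\lambda F(y_t)F^c(y_t)}$. For $t\le t'$, the true covariance and the covariance of that integral are, respectively,

$$\int_0^t\lambda g_tg_{t'}F(y_t)F^c(y_{t'})\,da\qquad\text{and}\qquad\int_0^t\lambda g_tg_{t'}\sqrt{F(y_t)F^c(y_t)F(y_{t'})F^c(y_{t'})}\,da .$$

They agree for $t=t'$, so the published representation is right for each fixed $t$. For $0<t<t'<\tau$ and $f>0$ the second is strictly larger, because $y_t\le y_{t'}$ with strict inequality on $(L(t),t)$. The Kiefer integral, which appears in the proof in [11], must therefore be kept.

(iii) The first two terms of (4.5) correspond to the kernels $K_1$ and $K_2=\tilde qJ_2$ of [11], once a stray factor $b(u,0)$ is deleted from $\bar I_1$. The arrival BM in (4.6) is a time change of the one in (4.5).

## 5. Proofs of Theorems 4.1–4.3

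Sections 5.1–5.3 treat the reference queue, the comparison identity and the displaced customers. Section 5.4 combines them to prove the FCLT. Sections 5.5 and 5.6 deal with the remaining processes.

Fix an arbitrary horizon $T$ and let $\|x\|_t\equiv\sup_{u\le t}|x(u)|$. The symbols $O_P$ and $o_P$ are uniform in the time arguments, over $[0,T]$ unless a smaller set is named. The constants $c,C>0$ do not depend on $n$. A sequence is *$C$-tight* if it is tight and all its limits are continuous.

Besides the Lindeberg–Feller theorem, the Poisson FCLT, Skorohod's representation and Gronwall's inequality, we use two standard facts.

- *Kolmogorov's criterion* [2, Theorem 12.3]. Continuous processes that start at $0$ and satisfy $\mathbb E|\xi_n(t)-\xi_n(t')|^4\le C|t-t'|^2$ are tight.
- *Lenglart's inequality* [5, Lemma I.3.30]. A locally square-integrable martingale with $M(0)=0$ satisfies $\mathbb P(\|M\|_T\ge\varepsilon)\le\delta/\varepsilon^2+\mathbb P(\langle M\rangle_T\ge\delta)$.

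### 5.1. The reference queue

Customer $i\ge1$ leaves the reference queue at time $d_i\wedge\ell(a_i)$. The numbers admitted, abandoned and still waiting are

$$E_n^\circ(t)\equiv\sum_{i\ge1}1\{a_i\le L(t),\ \eta_i>v(a_i)\},\qquad A_n^\circ(t)\equiv\sum_{i\ge1}1\{d_i\le t,\ \eta_i\le v(a_i)\},$$

and $Q_n^\circ(t)\equiv\Gamma_n(L(t),t)$, where

$$\Gamma_n(a,t)\equiv\#\{i:\ a<a_i\le t<d_i\}$$

counts the live customers who arrived after $a$. Thus $N_n=E_n^\circ+A_n^\circ+Q_n^\circ$. Center these three processes at $nE$, $nA$, $nQ$, divide by $\sqrt n$, and mark the results with hats. For $z\ge0$, let $N_n^z(t)$ count the arrivals in $(0,t]$ with patience greater than $z$.

**Lemma 5.1 (FCLT for the reference queue).** *We have $(\hat N_n,\hat E_n^\circ,\hat Q_n^\circ)\Rightarrow(\hat N,\hat E^\circ,\hat Q^\circ)$, and the limit is continuous. For each $z$, the sequence $n^{-1/2}(N_n^z-nF^c(z)\Lambda)$ is $C$-tight.*

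*Proof.* Each of $E_n^\circ$, $A_n^\circ$, $N_n^z$ has the form $G_n(t)=\sum_{i\ge1}\varphi_t(a_i,\eta_i)$, where $\varphi_t$ is an indicator that is nondecreasing in $t$ and vanishes for $a>t$. For $a\le t$, the means $p_t(a)\equiv\mathbb E\varphi_t(a,\eta)$ in the three cases are

$$F^c(v(a))1\{a\le L(t)\},\qquad F\big(v(a)\wedge(t-a)\big),\qquad F^c(z).$$

In each case $p_t$ has variation at most $C$, and $\int|p_t-p_{t'}|\,da\le C|t-t'|$. Integration by parts shows that $x\mapsto(\int p_t\,dx)_{t\le T}$ is a bounded linear map for the uniform norm. It preserves Lipschitz continuity and hence, by approximation, continuity. In particular $m(t)\equiv\int p_t\,d\Lambda$ is Lipschitz; it equals $E$, $A$ or $F^c(z)\Lambda$.

By Skorohod's representation and conditioning on the arrivals, it suffices to treat deterministic arrivals with $\hat N_n\to x$ uniformly and $x$ continuous. Then

$$\mathbb EG_n=nm+\sqrt n\,r_n,\qquad r_n(t)\equiv\int p_t\,d\hat N_n\to\int p_t\,dx\quad\text{uniformly}.$$

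Let $\xi_n\equiv n^{-1/2}(G_n-\mathbb EG_n)$. Its summands are independent and bounded. Its covariances are integrals of bounded piecewise continuous functions against $dN_n/n$, so they converge to (4.1). By Lindeberg–Feller, the finite-dimensional distributions of $\xi_n$ converge to those of $\mathcal K(\varphi_t)$, jointly for the different choices of $G_n$.

It remains to prove that $\xi_n$ is $C$-tight. Let $\omega_n\to0$ be the largest oscillation of $r_n$ over an interval of length $n^{-1/2}$. Take a grid of mesh $\rho_n\equiv n^{-1/2}(\omega_n+n^{-1/2})$, so that $1/n\le\rho_n=o(n^{-1/2})$. Across one cell, $\mathbb EG_n$ grows by at most $Cn\rho_n$. Hence for grid points $t<t'$, the increment $G_n(t')-G_n(t)$ is a sum of independent indicators with total mean $\nu\le Cn(t'-t)$. Therefore

$$\mathbb E|\xi_n(t')-\xi_n(t)|^4\le n^{-2}(3\nu^2+\nu)\le C(t'-t)^2 .$$

The polygonal interpolations of $\xi_n$ on the grid inherit this bound, with a larger $C$, for all $t,t'$. So they are tight.

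Since $G_n$ and $\mathbb EG_n$ are monotone, the oscillation of $\xi_n$ within a cell is at most its absolute increment across that cell plus $C\sqrt n\rho_n$. This is $o_P(1)$, uniformly over cells, so $\xi_n$ is $C$-tight. Finally, $\hat Q_n^\circ=\hat N_n-\hat E_n^\circ-\hat A_n^\circ$. ∎

The next lemma converts numbers of customers into lengths of time.

**Lemma 5.2 (Local law of large numbers).** *Uniformly in $0\le a,a'\le t\le T$,*

$$\frac{\Gamma_n(a,t)-\Gamma_n(a',t)}{\sqrt n}=\sqrt n\int_a^{a'}\lambda(r)F^c(t-r)\,dr+o_P(1)\big(1+\sqrt n\,|a'-a|\big).\tag{5.1}$$

*Proof.* By subdividing, we may assume $0\le a'-a\le n^{-1/2}$. Fix $\delta>0$. For large $n$, the ages at time $t$ of all arrivals in $(a,a']$ lie in an interval $[z,z+2\delta]$, where $z$ belongs to the finite set $\delta\mathbb Z\cap[0,T]$. The number of these arrivals that are live lies between the increments of $N_n^{z+2\delta}$ and $N_n^z$ over $(a,a']$.

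By the $C$-tightness in Lemma 5.1, both increments are within $C\delta\sqrt n+o_P(\sqrt n)$ of $n\int_a^{a'}\lambda(r)F^c(t-r)\,dr$. Let $n\to\infty$ and then $\delta\to0$. ∎

### 5.2. Comparing the two abandonment processes

Let $\Delta_n\equiv Q_n-R_n-Q_n^\circ$ be the length of the line minus that of the reference queue.

**Lemma 5.3 (Comparison identity).** *We have*

$$A_n(t)-A_n^\circ(t)=\int_0^t\theta_n(u)\Delta_n(u)\,du+M_n(t).\tag{5.2}$$

*Here $\theta_n(u)$ is an average of values of $h_F$ between $w(u)$ and $W_n(u)$, and $M_n$ is a locally square-integrable martingale with $\langle M_n\rangle_t=\int_0^t\theta_n|\Delta_n|\,du$.*

*Proof.* Use the filtration in which $X_n(0)$, $N_n$ and $\Pi$ are known at time $0$, and each deadline is revealed when it occurs. Both queues are adapted to it. The processes

$$m_i(t)\equiv1\{d_i\le t\}-\int_0^th_F(u-a_i)1\{a_i\le u<d_i\}\,du$$

are orthogonal martingales, and $\langle m_i\rangle$ is the integral shown.

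Let $\chi_i(u)$ and $\chi_i^\circ(u)$ indicate that customer $i$ is in the line and in the reference queue, respectively. A customer abandons a queue exactly when its deadline finds it there. Hence, with $M_n\equiv\sum_i\int(\chi_i-\chi_i^\circ)(u-)\,dm_i(u)$,

$$A_n-A_n^\circ=\int\sum_ih_F(u-a_i)(\chi_i-\chi_i^\circ)(u)\,du+M_n,\qquad\langle M_n\rangle=\int\sum_ih_F(u-a_i)|\chi_i-\chi_i^\circ|(u)\,du.$$

List the customers who are live at time $u$ in order of arrival. By FCFS, the line is a final segment of this list. By definition, so is the reference queue. Thus the nonzero differences $\chi_i(u)-\chi_i^\circ(u)$ all have the same sign, and there are exactly $|\Delta_n(u)|$ of them.

The customers concerned have ages between $w(u)$ and $W_n(u)$. Let $\theta_n(u)$ be the average of their hazard rates, or $h_F(w(u))$ if there are none. ∎

### 5.3. Service completions and displaced customers

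Let $\hat\Pi_n(x)\equiv n^{-1/2}(\Pi(nx)-nx)$, which converges to a standard BM. By (2.2),

$$\hat D_n(t)=\hat S_n(t)+\mu\int_0^t\hat B_n(u)\,du,\qquad\hat S_n(t)\equiv\hat\Pi_n\Big(\frac\mu n\int_0^tB_n(u)\,du\Big).\tag{5.3}$$

Since $B_n\le s_n$, the time change is Lipschitz uniformly in $n$. So $\hat S_n$ is $C$-tight.

Put $\hat R_n\equiv R_n/\sqrt n$. Choose $\beta>0$ with $b\ge2\beta$ on the OL intervals that meet $[0,T]$.

**Lemma 5.4 (Displaced customers).** *For $t$ in an OL interval with left endpoint $\tau$,*

$$\hat R_n(t)\le\big(\hat R_n(\tau)-\beta\sqrt n\,(t-\tau)\big)^++o_P(1).$$

*Proof.* Suppose $R_n(t)>0$. Let $\sigma$ be the least time in $[\tau,t]$ such that $R_n>0$ throughout $[\sigma,t]$. Either $\sigma=\tau$ or $R_n(\sigma)\le2$, because $s_n$ jumps by at most $2$.

During $(\sigma,t]$ all servers are busy and nobody starts a first service. So $R_n+s_n$ changes only through service completions, and (5.3) gives

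$$\hat R_n(t)\le\hat R_n(\sigma)-2\beta\sqrt n\,(t-\sigma)+|\hat S_n(t)-\hat S_n(\sigma)|+Cn^{-1/2}.$$

Finally, $|\hat S_n(t)-\hat S_n(\sigma)|\le\beta\sqrt n(t-\sigma)+o_P(1)$. This follows from $C$-tightness when $t-\sigma\le n^{-1/4}$, and from stochastic boundedness otherwise. ∎

### 5.4. Proof of Theorem 4.2: the FCLT

Put $Z_n\equiv\hat X_n-\hat Q_n^\circ$ and $\hat\Delta_n\equiv\Delta_n/\sqrt n=\hat Q_n-\hat Q_n^\circ-\hat R_n$. Flow conservation in the two queues gives

$$X_n-Q_n^\circ=X_n(0)+E_n^\circ-D_n-(A_n-A_n^\circ).$$

Subtract $nB=n(X(0)+E-D)$, divide by $\sqrt n$, and use (5.2) and (5.3). The result is the exact equation

$$Z_n(t)=\hat X_n(0)+\hat E_n^\circ(t)-\hat S_n(t)-\frac{M_n(t)}{\sqrt n}-\int_0^t\big(\mu\hat B_n+\theta_n\hat\Delta_n\big)\,du.\tag{5.4}$$

*Step 1: stochastic boundedness.* All ages are at most $T$, so $\theta_n\le C$. Also $|\Delta_n|\le X_n(0)+N_n(T)=O_P(n)$. Lenglart's inequality gives $M_n=O_P(\sqrt n)$. Thus every term before the integral in (5.4) is $O_P(1)$.

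The maps $(x,s)\mapsto x\wedge s$ and $(x,s)\mapsto(x-s)^+$ are $1$-Lipschitz in each variable, so

$$|\hat B_n|,\ |\hat Q_n|\le|\hat X_n|+n^{-1/2}.\tag{5.5}$$

Wherever $Q=0$ we have $\hat R_n\le\hat Q_n$. With Lemma 5.4, this gives $\hat R_n(t)\le\|\hat X_n\|_t+o_P(1)$ for all $t$. Since $\hat X_n=Z_n+O_P(1)$ by Lemma 5.1, equation (5.4) yields

$$\|Z_n\|_t\le O_P(1)+C\int_0^t\|Z_n\|_u\,du .$$

By Gronwall's inequality $Z_n=O_P(1)$. Therefore $\hat X_n,\hat B_n,\hat Q_n,\hat R_n,\hat\Delta_n$ are all $O_P(1)$.

It follows that $\langle M_n\rangle_T=O_P(\sqrt n)$, so $M_n/\sqrt n=o_P(1)$. Also $B_n/n=B+o_P(1)$, so $\hat S_n=\hat\Pi_n\circ D+o_P(1)$.

*Step 2: the head-of-line waiting time.* Let $L_n(t)\equiv t-W_n(t)$. The line has length $\Gamma_n(L_n(t),t)+J_n(t)$, where $J_n(t)$ counts its members who arrived exactly at $L_n(t)$.

If $L_n(t)=0$, then $J_n(t)\le Q_n(0)=O_P(\sqrt n)$. Otherwise $J_n(t)$ is at most the largest jump of $N_n$, which is $o_P(\sqrt n)$ by (2.1). Lemma 5.2 gives

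$$\hat\Delta_n(t)=\sqrt n\int_{L(t)-\hat W_n(t)/\sqrt n}^{L(t)}\lambda(a)F^c(t-a)\,da+\frac{J_n(t)}{\sqrt n}+o_P(1)\big(1+|\hat W_n(t)|\big).\tag{5.6}$$

The integrand is at least $c>0$, so $\hat W_n=O_P(1)$. By continuity of $h_F$, it follows that $\theta_n=h_F(w)+o_P(1)$.

*Step 3: the limit.* On a compact subset of the interior of a UL interval, $X_n<s_n$ with probability tending to $1$, and $Q_n^\circ=0$. There

$$\hat Q_n=\hat\Delta_n=0,\qquad\hat B_n=\hat X_n=Z_n.\tag{5.7}$$

On a compact subset of the interior of an OL interval, $X_n>s_n$ with probability tending to $1$, and $\hat R_n=o_P(1)$ by Lemma 5.4. There

$$\hat B_n=o_P(1),\qquad\hat Q_n=\hat X_n+o_P(1),\qquad\hat\Delta_n=Z_n+o_P(1).\tag{5.8}$$

In both cases the integrand in (5.4) is $\kappa Z_n+o_P(1)$. It is $O_P(1)$ everywhere, and the compact sets can be chosen to omit arbitrarily little time. Hence

$$Z_n(t)=\hat X_n(0)+\hat E_n^\circ(t)-\hat\Pi_n(D(t))-\int_0^t\kappa Z_n\,du+o_P(1).\tag{5.9}$$

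The inputs $\hat X_n(0)$, $(\hat N_n,\hat E_n^\circ,\hat Q_n^\circ)$ and $\hat\Pi_n\circ D$ are independent and each converges, so they converge jointly. The solution map $y\mapsto z$ of $z=y-\int\kappa z$ is linear and continuous in the uniform norm. Thus $Z_n\Rightarrow Z$ jointly with the inputs, and $\hat X_n\Rightarrow Z+\hat Q^\circ$.

The limit of $\hat D_n$ follows in the same way from (5.3), (5.7) and (5.8). That of $\hat A_n$ follows from $\hat A_n=\hat X_n(0)+\hat N_n-\hat D_n-\hat X_n$. ∎

### 5.5. The potential waiting time and the proof of Theorem 4.1

Only $\hat V_n$ remains to be bounded. We take $t\le T$ and apply the preceding results with horizon $\ell(T)+1$.

A customer added at time $t$ starts service at the first time $u\ge t$ at which fewer than $s_n(u)$ of the customers who arrived by $t$ remain. No later arrival starts service before then. So, up to and including that time, exactly $\Gamma_n(t,u)$ later arrivals are present. Hence

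$$t+V_n(t)=\inf\{u\ge t:\Psi_n(t,u)<0\},\qquad\Psi_n(t,u)\equiv\frac{X_n(u)-s_n(u)-\Gamma_n(t,u)}{\sqrt n}.$$

Add and subtract $Q_n^\circ(u)=\Gamma_n(L(u),u)$, and apply Lemma 5.2:

$$\Psi_n(t,u)=Z_n(u)+\sqrt n\,\psi(t,u)+o_P(1)\big(1+\sqrt n\,|u-\ell(t)|\big),\tag{5.10}$$

$$\psi(t,u)\equiv B(u)-s(u)+\int_{L(u)}^t\lambda(a)F^c(u-a)\,da .$$

For $u\ge\ell(t)$ we have $\psi(t,u)\le-c(u-\ell(t))$. For $t\le u<\ell(t)$ we have $L(u)<u$, so $B(u)=s(u)$ and $\psi(t,u)\ge c(\ell(t)-u)$. Since $Z_n=O_P(1)$, the first passage occurs within $O_P(n^{-1/2})$ of $\ell(t)$. Thus $\hat V_n=O_P(1)$, which completes the proof of Theorem 4.1. ∎

We now locate the first passage precisely when $B(\ell(t))=s(\ell(t))$. For $a$ between $L(u)$ and $t$, we have $|u-a-v(a)|\le|u-\ell(t)|$. The integral in $\psi$ is therefore $E(\ell(t))-E(u)+O(|u-\ell(t)|^2)$. Substituting $E=B+D-X(0)$ and using the Lipschitz continuity of $B-s$,

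$$\psi(t,u)=-\int_{\ell(t)}^ub(r)\,dr+O\big(|u-\ell(t)|^2\big).$$

Let $t$ range over a compact set such that, at each point $\ell(t)$, we have $B=s$ and $b$ is positive and continuous. Put $u=\ell(t)+x/\sqrt n$, with $x$ bounded and $x\ge-\sqrt n\,v(t)$. Since $Z_n$ is $C$-tight, (5.10) becomes

$$\Psi_n(t,u)=Z_n(\ell(t))-b(\ell(t))\,x+o_P(1).$$

Consequently, uniformly on that set,

$$\hat V_n(t)=\max\Big\{\frac{Z_n(\ell(t))}{b(\ell(t))},\ -\sqrt n\,v(t)\Big\}+o_P(1).\tag{5.11}$$

At a single point with $v(t)=0$, only $x\ge0$ occurs, so right-continuity of $b$ suffices.

### 5.6. Proof of Theorem 4.3

(a) This is (5.7), since $W_n=V_n=0$ whenever $X_n<s_n$.

(b) Work on a compact subset of the interior. The limits of $\hat Q_n$ and $\hat B_n$ are given by (5.8). Since $L_n>0$ there with probability tending to $1$, we have $J_n=o_P(\sqrt n)$. By continuity of $\lambda$, equations (5.6) and (5.8) give $q\hat W_n=Z_n+o_P(1)$. Since $v$ is bounded away from $0$, (5.11) gives the limit of $\hat V_n$.

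(c) Now $\hat X(0)=Z(0)=0$, and both processes are continuous. By (5.5), the relation $\hat B_n=o_P(1)$ extends to $0$. For the same reason, the truncation in (5.11) changes $\hat V_n$ by only $o_P(1)$.

Since $R_n(0)=Q_n(0)=0$, we also have $\hat R_n=o_P(1)$ and $J_n=o_P(\sqrt n)$ on the whole first interval. So (5.8), and with it the argument for $\hat W_n$, extends to $0$.

(d) The limits of $\hat Q_n(t)$ and $\hat B_n(t)$ follow from $Q_n=(X_n-s_n)^+$ and $B_n=X_n\wedge s_n$. Next, $b(t)>0$. This holds by assumption if an OL interval follows $t$. If a UL interval follows, then $\lambda(t)-\mu s(t)\le\dot s(t)$, so $b(t)\ge\lambda(t)>0$. Apply (5.11) with $v(t)=0$ and $Z(t)=\hat X(t)$. ∎

## 6. Proofs of the corollaries

### 6.1. Proof of Corollary 4.1

The starred and unstarred systems satisfy (5.9) with the same inputs, apart from the initial value. So they converge jointly. Solving (4.3),

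$$Z(t)=\hat X(0)\Phi(t,0)+Z^*(t),\qquad Z^*(t)=\int_0^t\Phi(t,u)\,d(\hat E^\circ-\hat S)(u).\tag{6.1}$$

Together with $b=q(1-\dot w)$, this gives (4.4).

By (4.2), the noise attached to arrival time $a$ enters $\hat E^\circ$ at time $\ell(a)$. Hence

$$\int_0^t\Phi(t,u)\,d\hat E^\circ(u)=\Xi\big(\Phi(t,\ell(a))\,1\{a\le L(t),\,y>v(a)\}\big).$$

Adding $\hat Q^\circ(t)$ gives (4.5).

The $\hat N$-part of $\hat E^\circ$, the process $\hat S$, and the $\mathcal K$-part of $\hat E^\circ$ are independent continuous centered Gaussian processes with independent increments. Since $\lambda(L)F^c(w)\dot L=b$, their variances grow at the rates

$$c_\lambda^2\,b\,F^c(w),\qquad\mu s,\qquad b\,F(w).$$

So $d(\hat E^\circ-\hat S)=q\sum_iI_i\,d\mathcal B_i$ for independent standard BMs, after enlarging the probability space if a rate vanishes. Dividing (6.1) by $q(t)$ gives (4.6), and the Itô isometry gives $\operatorname{Var}\hat W^*(t)$.

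The variable $Z^*(t)$ involves arrival times $a\le L(t)$ only, while $\hat Q^\circ(t)$ involves $a>L(t)$ only. They are therefore independent, and (4.7) follows from (4.1) and (4.2).

Finally, if $\lambda$ has an integrable derivative, then

$$-\frac{d}{dt}\log q-h_F(w)=-\frac{\dot\lambda(L)}{\lambda(L)}(1-\dot w)+h_F(w)\dot w-h_F(w)=h .$$

Thus $H(t,u)=\exp\int_u^th$, and (4.6) is the unique solution of the linear equation (4.8). ∎

### 6.2. Proof of Corollary 4.2

On a UL interval starting at $0$ we have $v=0$. Hence $\hat Q^\circ=0$ and $\hat E^\circ=\hat N$, and (4.3) is the stated equation.

Write $X(t)=X_e(t)+X(0)e^{-\mu t}$, where $X_e$ is the fluid content of the system started empty. Split $\hat S$, in law, into two independent time-changed BMs with variance rates $\mu X_e(t)$ and $\mu X(0)e^{-\mu t}$. The first, together with $\hat N$, drives $\hat X_e$. The second contributes a centered Gaussian process whose covariance, for $t\le t'$, is

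$$\int_0^te^{-\mu(t-u)}e^{-\mu(t'-u)}\mu X(0)e^{-\mu u}\,du=X(0)\,e^{-\mu t'}(1-e^{-\mu t}).$$

This is the covariance of $\sqrt{X(0)}\,\mathcal B^0(e^{-\mu t})$. ∎
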